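# A short proof of Wang's isomorphism between Hecke–Clifford and spin Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Wang proved that the finite and affine Hecke–Clifford algebras are tensor products of a Clifford algebra with his finite and affine spin Hecke algebras. We give one short, self-contained proof of both statements. After a change of generators, each group of relations on one side is shown to be equivalent to the corresponding group on the other, mainly by cancelling an invertible Clifford factor. The proof needs no basis theorem, spanning argument or dimension count.

## 1. The theorem

Let $k$ be a commutative ring containing $\frac12$, and let $\varepsilon\in k$. Wang's setting is $k=\mathbb C(q)$ and $\varepsilon=q-q^{-1}$. Homogeneous elements $x,y$ of a superalgebra *supercommute* if $xy=(-1)^{|x||y|}yx$, and $\otimes$ denotes the tensor product of superalgebras. The Clifford algebra $\mathcal C_n$ has odd generators $c_1,\dots,c_n$ and relations

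$$c_j^2=1,\qquad c_jc_l=-c_lc_j\quad(j\ne l).\tag{C}$$

We use two further families of generators, with $1\le i<n$ and $1\le j\le n$:

- the *Hecke family* $T_i,X_j,Y_j$, all even;
- the *spin family* $R_i,p_j,q_j$, with $p_j$ even and $R_i,q_j$ odd.

The *support* of $T_i$ or $R_i$ is $\{i,i+1\}$. The support of $c_j$, $X_j$, $Y_j$, $p_j$ or $q_j$ is $\{j\}$.

The **affine Hecke–Clifford algebra** $\widehat{\mathcal H}c_n$ of Jones and Nazarov [JN], in the conventions of [W1], is generated by the $c_j$ and the Hecke family. Its relations are (C) and:

- **(H1)** Generators with disjoint supports supercommute.
- **(H2)** $T_ic_i=c_{i+1}T_i$ and $T_i(T_i-\varepsilon)=1$.
- **(H3)** $T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}$.
- **(H4)** $X_jc_j=c_jY_j$ and $X_jY_j=Y_jX_j=1$.
- **(H5)** $(T_i+\varepsilon c_ic_{i+1})X_iT_i=X_{i+1}$.

Thus $Y_j=X_j^{-1}$. Omitting $X_j,Y_j$ and the relations involving them gives Olshanski's **Hecke–Clifford algebra** $\mathcal Hc_n$ [O].

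For the $c_j$ and the spin family, consider (C) and:

- **(S1)** Generators with disjoint supports supercommute.
- **(S2)** $R_i$ anticommutes with $c_i$ and $c_{i+1}$, and $R_i^2=-2-\varepsilon^2$.
- **(S3)** $R_iR_{i+1}R_i-R_{i+1}R_iR_{i+1}=\varepsilon^2(R_{i+1}-R_i)$.
- **(S4)** $p_j$ and $q_j$ supercommute with $c_j$, $\;p_jq_j=q_jp_j$, and $p_j^2+q_j^2=1$.
- **(S5)** $R_ip_i=p_{i+1}R_i+\varepsilon(q_i-q_{i+1})$ and $R_iq_i=-q_{i+1}R_i-\varepsilon(p_i+p_{i+1})$.

The relations here that involve no $c_j$ define Wang's **spin affine Hecke algebra** $\widehat{\mathcal H}_n^-$. The others say that every $c_j$ supercommutes with the spin family. So (C) and (S1)–(S5) present $\mathcal C_n\otimes\widehat{\mathcal H}_n^-$. Omitting $p_j,q_j$ gives $\mathcal C_n\otimes\mathcal H_n^-$, where $\mathcal H_n^-$ is the **spin Hecke algebra**.

**Theorem** (Wang [W1, Theorems 3.1 and 5.1]). *There are isomorphisms of superalgebras*

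$$\Phi:\mathcal Hc_n\xrightarrow{\ \sim\ }\mathcal C_n\otimes\mathcal H_n^-,\qquad \Phi:\widehat{\mathcal H}c_n\xrightarrow{\ \sim\ }\mathcal C_n\otimes\widehat{\mathcal H}_n^-,$$

*the second extending the first, which fix every $c_j$ and satisfy*

$$\Phi(T_i)=-\tfrac12R_i(c_i-c_{i+1})+\tfrac\varepsilon2(1-c_ic_{i+1}),\qquad \Phi(X_j^{\pm1})=p_j\mp c_jq_j.$$

*Their inverses $\Psi$ satisfy*

$$\Psi(R_i)=(c_i-c_{i+1})T_i+\varepsilon c_{i+1},\qquad \Psi(p_j)=\tfrac12(X_j+X_j^{-1}),\qquad \Psi(q_j)=\tfrac12(X_j-X_j^{-1})c_j.$$

## 2. Previous work and what is new

The finite case with $k=\mathbb C$ and $\varepsilon=0$ is due to Sergeev [S] and Yamaguchi [Y]. Khongsap and Wang [KW] extended it to all finite Weyl groups. The degenerate affine analogue is due to Wang [W2]. Moran [M] recently generalized that analogue and announced a quantum version as future work. The theorem above is used by Wan and Wang [WW]. Kang, Kashiwara and Tsuchioka [KKT] prove a related Morita superequivalence, with quiver Hecke superalgebras and after completion.

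The only earlier proof of the theorem that I know is Wang's. It has three substantial parts.

1. The relation (S3) is verified by expanding both sides in $\mathcal Hc_n$, which gives sixteen monomials on each side [W1, Lemma 3.5].
2. In the finite case, bijectivity follows from a dimension count. This uses the basis theorem for $\mathcal Hc_n$ and an inductive spanning argument for $\mathcal H_n^-$ [W1, Proposition 3.8]. Wang notes that the spanning argument can be avoided at the cost of a further "tedious verification of the braid relations" [W1, Remark 3.7].
3. In the affine case, separate computations are made for $\Psi$ and for $\Phi$ [W1, Lemmas 5.2 and 5.4].

The contribution of this paper is a simpler proof. We keep $T_i$ in the factored form

$$T_i=\tfrac12(c_i-c_{i+1})(R_i-\varepsilon c_{i+1})$$

and cancel the first factor instead of multiplying it out. We also read the braid relation as saying that $T_iT_{i+1}$ intertwines $R_i$ with $R_{i+1}$. Part 1 then reduces to a product of two binomials, and part 3 to a single equation between two such products. Every step is reversible, so part 2 disappears.

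The change of generators is Wang's, as are the first two identities in (2) below. The reflection identities (1) are classical and are used in the undeformed case in [KW]. Grouping relations by support is standard in presentations of monoidal supercategories; see for example [M]. Our proof works for all $k$ and $\varepsilon$ as above, a generality anticipated in a remark in [W1, §1.4].

## 3. The proof

Let $A$ be any $k$-superalgebra with odd elements $c_1,\dots,c_n$ satisfying (C). Consider a Hecke family and a spin family of elements of $A$, of the stated parities, subject only to

$$(c_i-c_{i+1})T_i=R_i-\varepsilon c_{i+1},\qquad X_j=p_j-c_jq_j,\qquad Y_j=p_j+c_jq_j.\tag{$*$}$$

Either family may be chosen freely, and it determines the other uniquely. Indeed, $(c_i-c_{i+1})^2=2$ is invertible, and the last two equations are equivalent to $p_j=\frac12(X_j+Y_j)$ and $q_j=\frac12c_j(Y_j-X_j)$.

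**Proposition.** *Relations (H1)–(H5) hold in $A$ if and only if (S1)–(S5) hold. If $X_j,Y_j,p_j,q_j$ are omitted, then (H1)–(H3) hold if and only if (S1)–(S3) hold.*

*Proof.* In Step $m$ we assume the relations numbered less than $m$ on both sides, and show that (H$m$) is equivalent to (S$m$). The finite case needs only Steps 1–3.

For a fixed $i$, write $T=T_i$, $R=R_i$, $a=c_i$, $b=c_{i+1}$ and $\alpha=a-b$. By (C),

$$\alpha^2=2,\qquad \alpha a=-b\alpha,\qquad \alpha b=-a\alpha.\tag{1}$$

From $(*)$ and $\alpha ab=a+b$ we get

$$\alpha T=R-\varepsilon b,\qquad \alpha(T-\varepsilon)=R-\varepsilon a,\qquad \alpha(T+\varepsilon ab)=R+\varepsilon a.\tag{2}$$

**Step 1: disjoint supports.** Write $\langle\cdots\rangle$ for the subalgebra generated by the listed elements. By $(*)$,

$$A_{\{i,i+1\}}:=\langle c_i,c_{i+1},T_i\rangle=\langle c_i,c_{i+1},R_i\rangle,\qquad A_{\{j\}}:=\langle c_j,X_j,Y_j\rangle=\langle c_j,p_j,q_j\rangle.$$

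Whether two subalgebras supercommute can be tested on homogeneous generators. So (H1) and (S1) both say that $A_I$ and $A_J$ supercommute whenever $I\cap J=\emptyset$.

**Step 2: the quadratic relation.** Relation (H2) gives $T^{-1}=T-\varepsilon$ and $Ta=bT$, hence also $(T-\varepsilon)b=a(T-\varepsilon)$. It is therefore equivalent to the three equations

$$Ta=bT,\qquad (T-\varepsilon)b=a(T-\varepsilon),\qquad T(T-\varepsilon)=1.$$

Multiply the first two on the left by the unit $\alpha$. By (1) and (2), they say that $R-\varepsilon b$ anticommutes with $a$ and that $R-\varepsilon a$ anticommutes with $b$. Equivalently, $R$ anticommutes with $a$ and $b$.

When this holds, (1) gives $(R-\varepsilon b)\alpha=-\alpha(R-\varepsilon a)$, so

$$T(T-\varepsilon)=\tfrac14\alpha(R-\varepsilon b)\,\alpha(R-\varepsilon a)=-\tfrac12(R-\varepsilon a)^2=-\tfrac12(R^2+\varepsilon^2).$$

Thus the third equation says $R^2=-2-\varepsilon^2$.

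**Step 3: the braid relation.** By (S1) and (S2), every $R_i$ now anticommutes with every $c_j$. Write $T'=T_{i+1}$, $R'=R_{i+1}$, $c=c_{i+2}$, $\beta=b-c$ and $W=TT'$.

By (H1) and (H2), $Wa=bW$ and $Wb=cW$. Since $R=(a-b)T+\varepsilon b$ and $R'=(b-c)T'+\varepsilon c$, it follows that

$$WR-R'W=\beta\,(WT-T'W).$$

As $\beta$ is a unit, the braid relation $WT=T'W$ is equivalent to $WR=R'W$.

Using (2) and $b\beta=-\beta c$, we have

$$W=\tfrac14\alpha(R-\varepsilon b)\,\beta(R'-\varepsilon c)=-\tfrac14\alpha\beta M,$$

where

$$M=(R-\varepsilon c)(R'-\varepsilon c)=RR'+\varepsilon^2+\varepsilon c(R-R').$$

The unit $\alpha\beta$ commutes with $R'$, so $WR=R'W$ is equivalent to $MR=R'M$. Finally,

$$MR-R'M=RR'R-R'RR'+\varepsilon^2(R-R')+\varepsilon c\,(R^2-R'^2).$$

The last term is zero by (S2). So $MR=R'M$ is exactly (S3).

**Step 4: invertibility of $X_j$.** The equation $X_jc_j=c_jY_j$ says that conjugation by $c_j$ exchanges $X_j$ and $Y_j$. Equivalently, it fixes $p_j=\frac12(X_j+Y_j)$ and negates $c_jq_j=\frac12(Y_j-X_j)$. This says that $p_j$ and $q_j$ supercommute with $c_j$.

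When this holds,

$$(p_j\mp c_jq_j)(p_j\pm c_jq_j)=p_j^2+q_j^2\pm c_j(p_jq_j-q_jp_j).$$

These two products are $X_jY_j$ and $Y_jX_j$. Both equal $1$ if and only if $p_j^2+q_j^2=1$ and $p_jq_j=q_jp_j$.

**Step 5: the affine relation.** The whole spin family now supercommutes with every $c_j$. Since $T^{-1}=T-\varepsilon$, relation (H5) is equivalent to

$$(T+\varepsilon ab)X_i=X_{i+1}(T-\varepsilon).$$

By (1), $\alpha X_{i+1}=\alpha(p_{i+1}-bq_{i+1})=(p_{i+1}-aq_{i+1})\alpha$. So, multiplying on the left by $\alpha$ and using (2), we obtain the equivalent equation

$$(R+\varepsilon a)(p_i-aq_i)=(p_{i+1}-aq_{i+1})(R-\varepsilon a).$$

The left side minus the right side is $E+aF$, where

$$E=Rp_i-p_{i+1}R-\varepsilon(q_i-q_{i+1}),\qquad F=Rq_i+q_{i+1}R+\varepsilon(p_i+p_{i+1}).$$

Conjugation by $a$ sends $E+aF$ to $-E+aF$. Hence $E+aF=0$ if and only if $E=F=0$, which is (S5). ∎

*Proof of the Theorem.* Take $A=\mathcal C_n\otimes\widehat{\mathcal H}_n^-$ and solve $(*)$ for the Hecke family. By the Proposition, this defines a superalgebra homomorphism $\Phi:\widehat{\mathcal H}c_n\to\mathcal C_n\otimes\widehat{\mathcal H}_n^-$ fixing every $c_j$. Taking $A=\widehat{\mathcal H}c_n$ and solving for the spin family likewise defines a homomorphism $\Psi$ in the other direction. Since $(*)$ determines each family from the other, both composites fix all generators. So $\Phi$ and $\Psi$ are mutually inverse.

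These are the maps in the statement, because

$$\tfrac12\alpha(R-\varepsilon b)=-\tfrac12R\alpha+\tfrac\varepsilon2(1-ab),\qquad \tfrac12c_j(Y_j-X_j)=\tfrac12(X_j-Y_j)c_j$$

by (S2) and (H4) respectively.

The same argument with $X_j,Y_j,p_j,q_j$ omitted gives the finite isomorphism. The affine isomorphism extends it, since the two are given by the same formulas on $c_j$ and $T_i$. ∎

## 4. The basis of the spin Hecke algebra

The proof above is complete and uses no outside result. Wang's dimension count also produces a basis of $\mathcal H_n^-$ [W1, Theorem 3.9]. This by-product can be recovered from the Theorem without his spanning argument.

Let $k=\mathbb C(q)$ and $\varepsilon=q-q^{-1}$. Choose a reduced word $s_{i_1}\cdots s_{i_r}$ for each $w\in S_n$, and put $T_w=T_{i_1}\cdots T_{i_r}$ and $R_w=R_{i_1}\cdots R_{i_r}$. Like Wang, we use the known fact that the $T_w$ form a basis of $\mathcal Hc_n$ as a right $\mathcal C_n$-module [JN, Proposition 2.1].

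**Corollary.** *The elements $R_w$, for $w\in S_n$, form a $k$-basis of $\mathcal H_n^-$.*

*Proof.* The Theorem and the quoted fact give $\dim\mathcal H_n^-=n!$. Relation (H1) and the equations in Step 2 give $c_jT_i\in T_ic_{s_i(j)}+\mathcal C_n$. Moving Clifford factors to the right therefore yields

$$\Psi(R_w)\in T_wu_w+\sum_{\ell(v)<\ell(w)}T_v\,\mathcal C_n.$$

Here $u_w$ is a product of differences $c_j-c_l$ with $j\neq l$, so it is a unit. By triangularity, the $n!$ elements $R_w$ are linearly independent. ∎

Wang's standard monomials correspond to one choice of reduced words.
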